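\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{Shadows of cubical complexes and perfect codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\nib}[1]{\noindent {\bf #1}}
\def\qed{\hfill $\Box$}

\begin{document}
\maketitle

\begin{abstract}
How few $j$-faces can a cubical complex with $m$ faces of dimension $k$
have? For subcomplexes of a cube this was answered by Lindstr\"om in 1971.
We prove a Kruskal-Katona theorem, in the form due to Lov\'asz, for
arbitrary cubical complexes. For large $m$ it gives the minimum to within
an absolute constant factor, independent of $j$ and $k$, and it is
asymptotically exact in dimension two. For $k \ge 3$ the bound is attained
precisely at the parameters of the binary perfect codes. We deduce a
characterisation of the $f$-vectors of cubical complexes up to constant
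factors.
\end{abstract}

\section{Introduction}

The face numbers of simplicial complexes are described by the theorem of
Kruskal \cite{Kr} and Katona \cite{Ka}. In the version of Lov\'asz
\cite{Lo}, it says that if $x \ge k > j$, then any $\binom{x}{k}$ sets of
size $k$ have between them at least $\binom{x}{j}$ subsets of size $j$.
This paper concerns the same problem for cubical complexes.\footnote{A
cubical complex $K$ is a finite family of non-empty sets, called faces,
with two properties. Any non-empty intersection of two faces is a face.
Each face $Q$ can be identified with some $\{0,1\}^i$ so that the faces
contained in $Q$ are exactly the subcubes; we then call $Q$ an $i$-face.
Faces of dimensions $0,1,2$ are vertices, edges and squares. The number of
$i$-faces is $f_i(K)$, and the list of these numbers is the $f$-vector.
We call $K$ pure of dimension $k$ if every face lies in a $k$-face.}
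Given $f_k(K)$, how small can $f_j(K)$ be?

Lindstr\"om \cite{Li} solved this problem for subcomplexes of a single
large cube. These are very special, as their face numbers exceed their
number of vertices by at most a polylogarithmic factor. In the other
direction, Wegner \cite{We} showed that the simplicial inequalities hold
for a wide class of cell complexes. This class includes all cubical
complexes, so $f_j$ has order at least $f_k^{(j+1)/(k+1)}$. For vertices
there is a better bound: Klee \cite{Kl} observed that
$\sum_i 2^i f_i \le f_0^2$, since a face is determined by any pair of
opposite corners. For $0<j<k$ we know of no earlier result giving the
correct order of magnitude.

Our main result is a cubical counterpart of Lov\'asz's theorem. It involves
the volume of a Hamming ball,
$$B_k(x) = \sum_{i=0}^k \binom{x}{i}.$$
Call a pure $k$-dimensional cubical complex {\em perfect of degree $x$} if
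every vertex lies in exactly $x$ edges, any $k$ edges at a vertex lie in a
common $k$-face, and any two vertices lie in a common face.

\begin{theo} \label{main}
Let $0 \le j < k$, and let $K$ be a cubical complex with
$f_k(K) = 2^{-k} \binom{x}{k} B_k(x)$, where $x \ge k$ is real. Then
$$f_j(K) \ge 2^{-j} \binom{x}{j} B_k(x).$$
If $K$ is pure of dimension $k$, then equality holds exactly when $x$ is an
integer and $K$ is perfect of degree $x$.
\end{theo}

Every positive value of $f_k(K)$ corresponds to a unique $x \ge k$.
Eliminating $x$ gives the simpler bound
\begin{equation} \label{power}
f_j(K) \ge c_{k,j} \, f_k(K)^{\frac{k+j}{2k}}, \qquad \mbox{where} \quad
c_{k,j} = 2^{(k-j)/2} \, \frac{(k!)^{j/k}}{j!} \ge 1.
\end{equation}
For $k \ge 2$ this exponent is strictly larger than the simplicial one.

In dimension one the perfect complexes are the complete graphs. In higher
dimensions they are rare.

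\begin{theo} \label{perfect}
For $k \ge 3$, a perfect complex of dimension $k$ and degree $x$ exists if
and only if $x=k$, or $x=2k+1$, or $(k,x)=(3,23)$. The perfect complexes of
dimension $2$ are those obtained by filling in all the $4$-cycles of a
strongly regular graph with $\lambda=0$ and $\mu=2$.\footnote{That is, a
triangle-free regular graph of degree at least $2$ in which any two
non-adjacent vertices have exactly two common neighbours.}
\end{theo}

Although equality is rare, the bound is never far from the truth for large
complexes. Let $h_{k,j}(m)$ be the minimum of $f_j(K)$ over all cubical
complexes with $f_k(K)=m$, and put
$$\rho_{k,j} = \limsup_{m \to \infty}
\frac{h_{k,j}(m)}{c_{k,j} \, m^{(k+j)/2k}}.$$
By (\ref{power}), the ratio here is at least $1$ for every $m$.

\begin{theo} \label{sharp}
Let $0 \le j < k$.

\noindent (1) If $j=0$ or $k=2$ then $\rho_{k,j}=1$.

\noindent (2) In all cases $\rho_{k,j} \le \sqrt{5}$.

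\noindent (3) If $k \ge 2$ then
$\rho_{k,k-1} \le \frac{k}{k-1} (4k)^{1/2k}$, which tends to $1$ as
$k \to \infty$.
\end{theo}

For example, the least number of edges that can carry $m$ squares is
$(2+o(1))m^{3/4}$. We also show that, apart from constant factors,
(\ref{power}) is the only restriction on the whole $f$-vector.

\begin{theo} \label{fvec}
Let $d \ge 1$ and let $m_0,\dots,m_d$ be positive integers. If they form
the $f$-vector of a cubical complex, then $m_j \ge m_k^{(k+j)/2k}$ for all
$j<k$. If $m_j \ge d \, 18^d \, m_k^{(k+j)/2k}$ for all $j<k$, then they
form the $f$-vector of a cubical complex.
\end{theo}

The proof of Theorem \ref{main} combines two estimates at a vertex, one
from its link and one from what lies opposite to it. For simplices this
method is due to Keevash \cite{Ke}. We need both estimates in terms of
entropy. The one for the link is the entropy form of Lov\'asz's theorem
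found by Chao and Yu \cite{CY1}, which we reprove. The other is an entropy
version of Klee's count of opposite corners.

Theorem \ref{main} is proved in section 2 and Theorem \ref{perfect} in
section 3. Section 4 describes two explicit complexes, which give part (1)
of Theorem \ref{sharp} and Theorem \ref{fvec}. A random construction in
section 5 gives the other two parts of Theorem \ref{sharp}. We finish by
saying what remains open.

\medskip

\nib{Notation.} Logarithms are natural, $[n]=\{1,\dots,n\}$, and $H$ is
Shannon entropy. All random variables take finitely many values. If some
vertices and edges lie in a common face, then there is a smallest face
containing them, which we say they {\em span}. In particular, an $i$-face
is spanned by any two opposite vertices, and also by any one vertex
together with the $i$ edges of the face at that vertex.

\section{Proof of Theorem \ref{main}}

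Both of our estimates come from the following lemma. It is a conditional
form of the mixture argument of Chao and Yu \cite{CY1,CY2}.

\begin{lemma} \label{mix}
Let $W,X,Y_0,\dots,Y_r$ be random variables with $Y_0=X$. Suppose that each
$(W,Y_i)$ has the same distribution as $(W,X)$, and that the triples
$(W,X,Y_i)$, $0 \le i \le r$, have pairwise disjoint supports. Then
$$e^{H(X|W)} \ge \sum_{i=0}^r e^{H(Y_i|W,X)}.$$
If equality holds then, conditional on any value of $W$, the variable $X$
is uniform on a set of exactly $e^{H(X|W)}$ values, and every ordered pair
of these values is in the support of some $(X,Y_i)$.
\end{lemma}

\nib{Proof.} Let $T$ be the sum on the right and put
$p_i = e^{H(Y_i|W,X)}/T$. Choose an index $I$ with $\mb{P}(I=i)=p_i$,
independently of everything else, and let $Y=Y_I$. As the supports are
disjoint, $I$ is determined by $(W,X,Y)$. Hence
$$H(Y|W,X) = H(I,Y|W,X)
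= \sum_i p_i \big( H(Y_i|W,X) - \log p_i \big) = \log T.$$
Also $(W,Y)$ has the distribution of $(W,X)$, so
$H(Y|W,X) \le H(Y|W) = H(X|W)$. This proves the inequality.

Suppose equality holds, and condition on a value of $W$. Then $X$ and $Y$
are independent and identically distributed, which gives the statement
about pairs. Disjointness of the supports also shows that $Y=X$ exactly
when $I=0$, and $p_0=1/T$. So every value $u$ satisfies
$$\mb{P}(X=u)^2 = \mb{P}(X=Y=u) = \mb{P}(X=u)/T.$$
Thus every value in the support has probability $1/T$. \qed

\medskip

Now let $K$ be as in Theorem \ref{main}. Choose uniformly at random a
$k$-face $Q$, a vertex $v$ of $Q$, and an ordering $e_1,\dots,e_k$ of the
edges of $Q$ at $v$. For $0 \le i \le k$ let $F_i$ be the $i$-face spanned
by $v,e_1,\dots,e_i$, and let $w_i$ be the vertex opposite to $v$ in $F_i$.
Thus $w_0=v$ and $F_k=Q$. Put
$$a = \exp H(v), \qquad s_i = \exp H(e_i \,|\, v,e_1,\dots,e_{i-1}),
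\qquad t_i = \exp H(F_i \,|\, v).$$
The sequence $(v,e_1,\dots,e_i)$ determines $(v,F_i)$, and given $(v,F_i)$
it is uniform over $i!$ possibilities. So $t_i = s_1 \cdots s_i / i!$. The
pair $(v,Q)$ is uniform on $2^k f_k(K)$ values, and $(v,F_j)$ takes at most
$2^j f_j(K)$ values. Hence
\begin{equation} \label{count}
a t_k = 2^k f_k(K) = \binom{x}{k} B_k(x)
\qquad \mbox{and} \qquad a t_j \le 2^j f_j(K).
\end{equation}

\nib{The link.} For $1 \le i < k$ apply Lemma \ref{mix} with
$W=(v,e_1,\dots,e_{i-1})$, $X=Y_0=e_i$ and $Y_1=e_{i+1}$. The hypotheses
hold because the ordering is uniform and $e_i \ne e_{i+1}$. We obtain
\begin{equation} \label{link}
s_i \ge 1+s_{i+1}.
\end{equation}
Since $t_k \ge 1$, we can write $t_k = \binom{y}{k}$ with $y \ge k$. We
claim that
\begin{equation} \label{ti}
t_i \ge \binom{y}{i} \quad \mbox{for } 0 \le i \le k.
\end{equation}
Suppose this fails for some $i$, so that $0<i<k$. Then $s_l < y-l+1$ for
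some $l \le i$. By (\ref{link}) the same inequality holds for every larger
index. Multiplying these inequalities for $l=i+1,\dots,k$ with
$t_i < \binom{y}{i}$ gives $t_k < \binom{y}{k}$, a contradiction.

\medskip

\nib{The opposite vertices.} Apply Lemma \ref{mix} with $W$ constant, $X=v$
and $Y_i=w_i$ for $0 \le i \le k$. Given $Q$, each $w_i$ is a uniform
vertex of $Q$, so it has the same distribution as $v$. The pair $(v,w_i)$
spans $F_i$, which has dimension $i$. So these pairs have disjoint
supports, and $H(w_i|v)=H(F_i|v)$. Therefore
\begin{equation} \label{opp}
a \ge \sum_{i=0}^k t_i \ge B_k(y).
\end{equation}

\nib{Combining the estimates.} From (\ref{count}) and (\ref{opp}) we have
$\binom{x}{k} B_k(x) \ge \binom{y}{k} B_k(y)$, so $y \le x$. The ratio
$\binom{y}{j} / \binom{y}{k}$ is strictly decreasing for $y \ge k$. By
(\ref{count}) and (\ref{ti}),
$$2^j f_j(K) \ge a t_k \cdot \frac{t_j}{t_k}
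\ge \binom{x}{k} B_k(x) \cdot \frac{\binom{y}{j}}{\binom{y}{k}}
\ge \binom{x}{j} B_k(x),$$
which is the required bound.

\medskip

\nib{Equality.} Suppose $K$ is pure and equality holds. Then $y=x$, so
$a=B_k(x)$ by (\ref{count}). Both inequalities in (\ref{opp}) are now
equalities. So $t_i=\binom{x}{i}$ and $s_i=x-i+1$ for all $i$, and equality
holds in every application of Lemma \ref{mix}. By purity, every vertex
occurs as $v$, and every edge at it occurs as $e_1$.

Equality in (\ref{opp}) shows that $K$ has $B_k(x)$ vertices and that any
two lie in a common face. If $k=1$ this means that $K$ is the complete
graph on $x+1$ vertices. If $k \ge 2$ we use equality in (\ref{link}). The
case $i=1$ shows that each vertex lies in exactly $x$ edges. For each
$i<k$, every possible value of $(v,e_1,\dots,e_{i-1})$ has exactly $x-i+1$
continuations $e_i$, which must be all the unused edges at $v$. For
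$i=k-1$, any two distinct continuations occur together as $(e_{k-1},e_k)$.
So any $k$ edges at a vertex lie in a $k$-face, and $K$ is perfect.

Conversely, let $K$ be perfect of degree $x$. Each vertex $v$ lies in
$\binom{x}{i}$ faces of dimension $i$, for $0 \le i \le k$. Taking the
vertex opposite to $v$ is a bijection from the faces containing $v$ to the
vertices of $K$. Hence $f_0(K)=B_k(x)$ and
$2^i f_i(K) = \binom{x}{i} B_k(x)$ for all $i \le k$. \qed

\medskip

To deduce (\ref{power}), write $\theta=j/k$, $b=\binom{x}{k}$ and
$B=B_k(x)$. The product $j!\binom{x}{j}$ consists of the $j$ largest of the
$k$ factors of $k!\,b$, so it is at least $(k!\,b)^\theta$. Since
$B \ge b$,
$$2^j f_j(K) \ge \frac{(k!)^\theta}{j!} B b^\theta
\ge \frac{(k!)^\theta}{j!} (Bb)^{(1+\theta)/2}
= \frac{(k!)^\theta}{j!} \big( 2^k f_k(K) \big)^{(1+\theta)/2}.$$

\section{Perfect complexes and perfect codes}

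We first record two ways of building cubical complexes. The second is a
quotient of the mirroring construction used by Babson, Billera and Chan
\cite{BBC}.

\begin{lemma} \label{squares}
Let $\mathcal{S}$ be a set of induced $4$-cycles in a graph $G$, no two of
which share a pair of non-adjacent vertices. Then the vertices and edges of
$G$, together with $\mathcal{S}$, form a cubical complex.
\end{lemma}

\nib{Proof.} As the cycles are induced, each contains just the faces that a
square should. The common vertices of two cycles are pairwise adjacent, so
if there are any they form a vertex or an edge. \qed

\begin{lemma} \label{cayley}
Let $V$ be a vector space over $\mb{F}_2$ with $n$ elements, let
$z_1,\dots,z_D \in V$, and write $\sigma(I)=\sum_{i \in I} z_i$. Let
$\Delta$ be a family of subsets of $[D]$, closed under taking subsets, on
which $\sigma$ is injective. Then the cosets of the subspaces
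$U_I = \{\sigma(J): J \subseteq I\}$, $I \in \Delta$, form a cubical
complex $K$ with
$$f_i(K) = 2^{-i} n \, |\{I \in \Delta: |I|=i\}|.$$
\end{lemma}

\nib{Proof.} Injectivity identifies $U_I$ with $\{0,1\}^I$ and shows that
$U_I \cap U_J = U_{I \cap J}$. So if a coset of $U_I$ meets a coset of
$U_J$, the intersection is a coset of $U_{I \cap J}$. Also
$U_J \subseteq U_I$ exactly when $J \subseteq I$, so the faces inside a
coset of $U_I$ are its subcubes. Finally, the $U_I$ are distinct, and each
has $2^{-|I|}n$ cosets. \qed

\medskip

A set $C \subseteq \mb{F}_2^x$ is a perfect $k$-error-correcting code if
every word is within Hamming distance $k$ of exactly one element of $C$. We
use the classification completed by Tiet\"av\"ainen \cite{Ti}, following
work of van Lint. For $x \ge k \ge 2$, such a code exists if and only if
$x=k$, or $x=2k+1$, or $(k,x)=(3,23)$. In each case there is a linear
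example: the zero code, the repetition code and the Golay code.

\medskip

\nib{Proof of Theorem \ref{perfect}.} Let $k \ge 3$. Given a linear perfect
code $C$ of length $x$, apply Lemma \ref{cayley} with $V=\mb{F}_2^x/C$,
with $z_i$ the images of the unit vectors, and with $\Delta$ the family of
sets of size at most $k$. Here $\sigma$ is a bijection from $\Delta$ to
$V$, so the resulting complex is perfect of degree $x$.

Conversely, suppose $K$ is perfect of degree $x$. We cover $K$ by a cube,
as in the theory of rectagraphs (see \cite[Section 4.3]{BCN}). Let $E(u)$
be the set of edges at $u$. For an edge $uv$ define
$\tau_{uv}: E(u) \to E(v)$ as follows. It fixes $uv$. Any other edge $e$ at
$u$ spans a square with $uv$, and $\tau_{uv}(e)$ is the side of this square
opposite to $e$. The maps $\tau_{uv}$ and $\tau_{vu}$ are mutually inverse.
If a face $F$ contains $uv$ and $e$, then $\tau_{uv}(e)$ is the edge of $F$
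at $v$ that is parallel to $e$.

A {\em frame} is a vertex $u$ together with a bijection
$\beta: [x] \to E(u)$. For $i \in [x]$ let $r_i$ send $(u,\beta)$ to
$(v,\tau_{uv} \circ \beta)$, where $\beta(i)=uv$. Each $r_i$ is an
involution on frames. We claim that these involutions commute. For
$i \ne i'$, both $r_i r_{i'}$ and $r_{i'} r_i$ move $u$ to the opposite
corner $w$ of the square spanned by $\beta(i)$ and $\beta(i')$. For any
$l \in [x]$, the edges $\beta(i),\beta(i'),\beta(l)$ lie in a common face,
since $k \ge 3$. Both products carry $\beta(l)$ to the parallel edge of
this face at $w$. This proves the claim, so $\mb{F}_2^x$ acts on frames.

Fix a frame $\omega$, and for $z \in \mb{F}_2^x$ let $\pi(z)$ be the vertex
of the frame $z\omega$. Let $I \subseteq [x]$ with $|I| \le k$, and let
$1_I$ be its indicator vector. The edges labelled by $I$ in $z\omega$ span
a face at $\pi(z)$, and $\pi(z+1_I)$ is the vertex opposite to $\pi(z)$ in
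this face. As $K$ is perfect, each vertex of $K$ arises in this way from
exactly one $I$. So for any vertex $u$ the set $\pi^{-1}(u)$ is a perfect
$k$-error-correcting code of length $x$, and the classification applies.

Now let $K$ be perfect of dimension $2$. Any two edges at a vertex span a
square, and a diagonal of a square is not an edge. So the graph of $K$ is
triangle-free. Two non-adjacent vertices $u,w$ are opposite corners of a
unique square. For any common neighbour $v$, the edges $uv$ and $vw$ span a
square containing $u$ and $w$, which must be the same one. So $u$ and $w$
have exactly two common neighbours. Conversely, in a strongly regular graph
with $\lambda=0$ and $\mu=2$, the set of all $4$-cycles satisfies Lemma
\ref{squares}. Every path of two edges and every pair of vertices lies in a
$4$-cycle, so the complex is perfect. \qed

\section{Complexes with small shadows, I}

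From a complex with at least $m$ faces of dimension $k$ we can always pass
to the subcomplex formed by exactly $m$ of them and their faces. We use
this without further comment.

Our first example is the product of $k$ complete graphs on $q$ vertices.
Its faces are the boxes $A_1 \times \cdots \times A_k \subseteq [q]^k$ with
$1 \le |A_i| \le 2$. This is a cubical complex, and
\begin{equation} \label{box}
f_j = \binom{k}{j} q^{k-j} \binom{q}{2}^j.
\end{equation}

\nib{Proof of Theorem \ref{fvec}.} Necessity follows from (\ref{power}).
For sufficiency, let $k,m \ge 1$ and take
$q = \lceil 2m^{1/2k} \rceil \le 3m^{1/2k}$. Then
$\binom{q}{2}^k \ge (q^2/4)^k \ge m$. By (\ref{box}) there is a
$k$-dimensional complex $K(k,m)$ with $f_k=m$ and
$f_j \le 18^k m^{(k+j)/2k}$ for all $j<k$.

Start with the empty complex. For $k=d,d-1,\dots,1$ in turn, add a disjoint
copy of $K(k,m)$, where $m \le m_k$ is chosen to bring the number of
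$k$-faces up to $m_k$; if $m=0$ add nothing. Finish by adding isolated
vertices. This is always possible, since before stage $j$ the number of
$j$-faces is at most $\sum_{k>j} 18^k m_k^{(k+j)/2k} \le m_j$. \qed

\medskip

\nib{Proof of Theorem \ref{sharp}(1).} For $j=0$, equation (\ref{box})
gives $f_0=q^k$ and $f_k \sim 2^{-k}q^{2k}$, so
$f_0 \sim c_{k,0} f_k^{1/2}$. Taking the least $q$ for which $f_k \ge m$
shows that $\rho_{k,0}=1$.

The remaining case is $k=2$, $j=1$. We use a variant of F\"uredi's
$K_{2,3}$-free graph \cite{Fu}. Let $q \ge 7$ be prime. The vertices are
the $n=(q^2-1)/2$ classes $\{u,-u\}$ of non-zero vectors in $\mb{F}_q^2$,
and $u,v$ are adjacent if $\det(u,v)=\pm 1$. For each $u$ and each
$t \ne 0$ there are exactly $q$ classes $v$ with $\det(u,v)=\pm t$. In
particular there are $nq/2$ edges.

Suppose $\det(u,v)=t \notin \{0,\pm 1,\pm 2\}$. The vector
$\alpha u + \beta v$ is adjacent to both $u$ and $v$ exactly when
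$\alpha t$ and $\beta t$ lie in $\{1,-1\}$. So there are exactly two common
neighbours, the classes of $(u+v)/t$ and $(u-v)/t$. Their determinant is
$-2/t$, which again lies outside $\{0,\pm 1,\pm 2\}$. The four vertices
thus form an induced $4$-cycle, and either diagonal determines it by the
same rule. By Lemma \ref{squares} these cycles are the squares of a cubical
complex. Each arises from four ordered pairs $(u,v)$, so
$$f_2 = nq(q-5)/8 \sim q^4/16, \qquad f_1 = nq/2 \sim q^3/4.$$
Hence $f_1 \sim 2 f_2^{3/4}$, and $c_{2,1}=2$. Since the ratio of
consecutive primes tends to $1$, we get $\rho_{2,1}=1$. \qed

\section{Complexes with small shadows, II}

The boxes in (\ref{box}) can miss the bound (\ref{power}) by a factor
exponential in $k$. To remove this loss we choose the vectors in Lemma
\ref{cayley} at random and discard the sets whose sums collide.

\begin{lemma} \label{random}
Fix $k \ge 1$ and $\lambda>0$, and let $n \to \infty$ through powers of
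$2$. There are cubical complexes $K$ with
$f_k(K) \ge (1-e^{-\lambda}-o(1)) \, 2^{-k} n^2$ and
$$f_j(K) \le (1+o(1)) \, 2^{-j} n \, \frac{(k! \lambda n)^{j/k}}{j!}
\quad \mbox{for all } j<k.$$
\end{lemma}

\nib{Proof.} Let $D = \lceil (k! \lambda n)^{1/k} \rceil$, so that
$\binom{D}{k} \sim \lambda n$. Choose $z_1,\dots,z_D$ independently and
uniformly from a binary vector space $V$ of size $n$, and define $\sigma$
as in Lemma \ref{cayley}.

Fix a non-zero $g \in V$, and let $X$ be the number of $k$-sets $I$ with
$\sigma(I)=g$. The distribution of $X$ does not depend on $g$. We claim
that it converges to the Poisson distribution with mean $\lambda$. It
suffices to show that for each fixed $r$ the expected number of sequences
$I_1,\dots,I_r$ of distinct $k$-sets, all with sum $g$, tends to
$\lambda^r$.

If the indicator vectors of $I_1,\dots,I_r$ are linearly independent over
$\mb{F}_2$, then all the sums equal $g$ with probability $n^{-r}$. These
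sequences include those of pairwise disjoint sets, so they contribute
$\lambda^r+o(1)$. Suppose instead that the indicator vectors have rank
$r'<r$, so that the probability is at most $n^{-r'}$. Choose $r'$ of the
sets that give a basis. Each other set is the symmetric difference of at
least two of these and has size $k$, so the chosen sets are not pairwise
disjoint. Hence $|I_1 \cup \dots \cup I_r| \le kr'-1$. There are
$O(D^{kr'-1})=o(n^{r'})$ such sequences, so they contribute $o(1)$. This
proves the claim. It follows that the expected number of distinct sums of
$k$-sets is $(1-e^{-\lambda}+o(1))n$.

Call a $k$-set $I$ {\em bad} if there are distinct sets $J \subseteq I$ and
$J' \subseteq [D]$ with $|J'|<k$ and $\sigma(J)=\sigma(J')$. Each such
equation has probability $1/n$, so $I$ is bad with probability
$O(D^{k-1}/n)=o(1)$. The expected number of bad sets is therefore $o(n)$.
So we can fix the $z_i$ in such a way that the $k$-sets that are not bad
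have at least $(1-e^{-\lambda}-o(1))n$ distinct sums.

Select one such $k$-set for each of these sums, and let $\Delta$ consist of
the selected sets and all their subsets. Two selected sets have different
sums by construction. Any other coincidence of sums within $\Delta$ would
involve a set of size less than $k$, and would make a selected set bad. So
$\sigma$ is injective on $\Delta$. Since $\Delta$ has at most
$\binom{D}{j}$ sets of size $j$, Lemma \ref{cayley} gives the result. \qed

\medskip

\nib{Proof of Theorem \ref{sharp}(2) and (3).} Write $\theta=j/k$. For
$0<p<1$ put $\lambda(p)=-\log(1-p)$ and
$$R(p) = \frac{\lambda(p)^\theta}{p^{(1+\theta)/2}}
= \left( \frac{\lambda(p)}{p} \right)^{\theta}
\left( \frac{1}{\sqrt{p}} \right)^{1-\theta}.$$
We show that for any $0<p_0<1$,
\begin{equation} \label{window}
\rho_{k,j} \le \max \{ R(p) : p_0/4 \le p \le p_0 \}.
\end{equation}
Given $m$, choose a power $n$ of $2$ with $p_0/4 < 2^k m/n^2 \le p_0$. Take
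a sequence of values of $m$ that attains the upper limit defining
$\rho_{k,j}$ and along which $2^k m/n^2$ converges, say to $p$. Fix $p'$
with $p<p'<1$ and apply Lemma \ref{random} with $\lambda=\lambda(p')$. For
large $m$ the complex has at least $m$ faces of dimension $k$, so
$$h_{k,j}(m) \le (1+o(1)) \, 2^{-j} \frac{(k!)^\theta}{j!} \,
\lambda(p')^\theta \, n^{1+\theta}.$$
On the other hand,
$$c_{k,j} \, m^{(1+\theta)/2} \sim 2^{-j} \frac{(k!)^\theta}{j!} \,
p^{(1+\theta)/2} \, n^{1+\theta}.$$
Dividing and letting $p' \to p$ gives (\ref{window}).

The function $\lambda(p)/p = \sum_{i \ge 0} p^i/(i+1)$ is increasing and
lies between $1$ and $1/(1-p)$. For (2) take $p_0=4/5$. On $[1/5,4/5]$ we
have $\lambda(p)/p \le \frac{5}{4} \log 5 < \sqrt{5}$ and
$1/\sqrt{p} \le \sqrt{5}$, so $R(p) \le \sqrt{5}$. For (3) take $p_0=1/k$.
Here $1-\theta=1/k$, so on $[1/4k,1/k]$ we have
$R(p) \le \frac{k}{k-1}(4k)^{1/2k}$. \qed

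\section{Concluding remarks}

We have not determined the asymptotic constant when $k \ge 3$ and $0<j<k$.
There Theorem \ref{sharp} leaves a gap of at most a factor $\sqrt{5}$. It
would be interesting to know whether $\rho_{k,j}=1$ in all cases, or
whether the scarcity of perfect codes has an approximate version that rules
this out.

Nor have we given an exact list of the $f$-vectors of cubical complexes,
and our results indicate why this is much harder than for simplicial
complexes. Let $x \ge 2$ be an integer and $n=1+x+\binom{x}{2}$. By
Theorems \ref{main} and \ref{perfect}, the triple
$\big( n, \, nx/2, \, nx(x-1)/8 \big)$ is an $f$-vector if and only if
there is a strongly regular graph of degree $x$ with $\lambda=0$ and
$\mu=2$. Examples are the $4$-cycle, the Clebsch graph and the Gewirtz
graph, of degrees $2$, $5$ and $10$. Whether there are others is an old
question, which to our knowledge is still open. An exact characterisation,
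even in dimension two, would have to answer it.

Finally, Blind and Blind \cite{BB} proved that a convex polytope with no
triangular $2$-face has at least as many faces of each dimension as the
cube of the same dimension. This suggests asking whether Theorem \ref{main}
holds for all complexes of convex polytopes with no triangular $2$-face.
Their theorem is the case $x=k$.

\end{document}
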